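\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[text={160mm,235mm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
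\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Hodge cohomology and $K$-equivalence in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns the behaviour of Hodge, de Rham and crystalline cohomology under $K$-equivalence in characteristic $p$. We prove that $K$-equivalent smooth projective varieties of dimension at most six have the same Hodge and de Rham numbers and isomorphic crystalline cohomology groups, torsion included. For birational Calabi--Yau varieties this was known up to dimension four. In every dimension we prove that $\dim H^i(X,\Omega_X^j)$ is invariant for $i\le 2$. The main tool is a comparison formula for an arbitrary birational map, which takes the place of the blow-up formula and does not use resolution of singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

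\subsection{Background}
A birational class usually contains several minimal models, and one would like to know which invariants they share. Smooth projective varieties $X$ and $X'$ are called \emph{$K$-equivalent} if there are birational morphisms $X\leftarrow Y\rightarrow X'$ from a normal projective variety along which the two canonical divisors have the same pull-back. Birational Calabi--Yau varieties are $K$-equivalent, and so are birational smooth varieties with nef canonical bundle.

Over the complex numbers, Batyrev \cite{Bat99} and Wang \cite{Wan98} showed by $p$-adic integration that such varieties have the same Betti numbers. Kontsevich \cite{Kon95} introduced motivic integration to prove that they have the same Hodge numbers; see also Denef--Loeser \cite{DL99} and Ito \cite{Ito03}.

In characteristic $p$, counting points still gives the Betti numbers. It does not give the Hodge numbers, which are sensitive to $p$-torsion in crystalline cohomology. Kontsevich's argument needs an additive extension of the Hodge numbers to singular and open varieties. In characteristic zero such an extension comes from mixed Hodge theory, or from the blow-up formula together with weak factorization \cite{Bit04}. Both constructions depend on resolution of singularities. Alterations are no substitute, since their degree may be divisible by $p$.

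Chatzistamatiou and R\"ulling \cite{CR11} let Chow groups act on Hodge cohomology with supports, and deduced that $H^i(X,\cO_X)$ is a birational invariant in every characteristic. Their method also shows that a birational map which is an isomorphism outside closed subsets of codimension $c$ preserves $H^i(X,\Omega^j_X)$ for $i<c$. Most recently, Annala, Satriano and Sundbo \cite[Theorem A.1]{ASS26} proved that birational Calabi--Yau varieties of dimension at most four over a perfect field have the same Hodge numbers, the same de Rham numbers and isomorphic crystalline cohomology.

\subsection{Motivation and results}
The question behind these results is the following.

\begin{prob}\label{prob1}
Do $K$-equivalent smooth projective varieties in characteristic $p$, and in particular birational Calabi--Yau varieties, have the same Hodge, de Rham and crystalline cohomology?
\end{prob}

We answer it in dimensions five and six. We do not solve it in all dimensions.

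\begin{thm}[=Corollary \ref{cor-six}]\label{thm1}
Let $X$ and $X'$ be $K$-equivalent smooth projective varieties of dimension at most six over a perfect field $k$ of characteristic $p>0$. Then, for all $i$, $j$ and $m$,
\begin{equation}\label{eq-main}
\begin{gathered}
h^{j,i}(X)=h^{j,i}(X'),\qquad \dim_k H^m_{\dR}(X)=\dim_k H^m_{\dR}(X'),\\
H^m_{\crys}(X/W)\cong H^m_{\crys}(X'/W)\quad\text{as $W$-modules}.
\end{gathered}
\end{equation}
\end{thm}

This is the case $c=2$ of a result that holds in every dimension.

\begin{thm}[=Theorem \ref{thm-rows} \& Theorem \ref{thm-all}]\label{thm2}
Let $\varphi:X\dashrightarrow X'$ be a $K$-equivalence of smooth projective $n$-folds over $k$. Suppose that $\varphi$ restricts to an isomorphism between open subsets whose complements have codimension at least $c$. One can always take $c=2$.
\begin{enumerate}
\item[(i)] We have $h^{j,i}(X)=h^{j,i}(X')$ for all $j$, whenever $i\le c$ or $i\ge n-c$.
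\item[(ii)] If $n\le 2c+2$, then all the statements \eqref{eq-main} hold.
\end{enumerate}
\end{thm}

There is no hypothesis on $p$, on liftability, or on the singularities of the exceptional loci.

The degree $i=c$ is the first in which an exceptional locus $Z\subset X$ contributes. It does so through the local cohomology $H^c_Z(X,\Omega_X^j)$, which is usually infinite-dimensional and depends on the embedding of $Z$. We keep only the part of it that is reached by algebraic correspondences from $X\sqcup X'$. This part is finite-dimensional, and it depends only on the stable birational types of the components of $Z$. A version of Schanuel's lemma then gives a comparison formula for every birational map (Theorem \ref{thm-comp}). For a $K$-equivalence the two correction terms in the formula are isomorphic, and the Krull--Schmidt theorem cancels them. Cancellation of this kind was used in a related setting by Efimov \cite{Efi18}.

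When $n=2c+2$, the degree $i=c+1$ is left over. We show that a summand whose Hodge cohomology lives in a single degree $i$ has no crystalline torsion. Its invariants can therefore be read off from the Betti numbers.

The article is arranged as follows. Section \ref{sec-hodge} recalls the action of correspondences on Hodge cohomology with supports. Section \ref{sec-geom} establishes the comparison formula, and Section \ref{sec-inv} applies it to $K$-equivalences. Section \ref{sec-ex} contains examples. Appendix \ref{appA} treats the Betti numbers, and Appendix \ref{appB} proves the statement on torsion by means of the Nygaard filtration.

\subsection*{Conventions}
Varieties are geometrically integral. The invariants in \eqref{eq-main} and the hypotheses of Theorem \ref{thm2} are preserved by extension of the perfect ground field. From now on we therefore take $k$ \emph{algebraically closed}. We use the following notation.
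\begin{itemize}
\item $W$ is the ring of Witt vectors of $k$;
\item $h^{j,i}(X)=\dim_kH^i(X,\Omega^j_X)$;
\item $\sH^i_A(S)=\bigoplus_jH^i_A(S,\Omega^j_S)$ for a closed subset $A$ of a smooth $k$-scheme $S$, and $\sH^i(S)=\sH^i_S(S)$;
\item $\CH_m(T)$ is the Chow group of $m$-dimensional cycles on $T$, and cycles have integer coefficients;
\item $\kappa(x)$ is the residue field of a point $x$, and $\Omega^\bullet_K=\bigoplus_j\Omega^j_{K/k}$ for a field $K\supset k$.
\end{itemize}

\section{Hodge cohomology with supports}\label{sec-hodge}

Let $S$ and $S'$ be smooth equidimensional quasi-projective $k$-schemes, with closed subsets $A\subset S$ and $A'\subset S'$. Call a closed subset $T\subset S\times S'$ \emph{admissible for $(A,A')$} if it is proper over $S'$ and
$$T\cap(A\times S')\subset S\times A'.$$
By \cite[\S\S1--3]{CR11}, each $\alpha\in\CH_m(T)$ then defines $k$-linear maps
$$
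\alpha_*:H^i_A(S,\Omega^j_S)\longrightarrow H^{i+e}_{A'}(S',\Omega^{j+e}_{S'}),\qquad
\xi\longmapsto \pr_{2*}\bigl(\pr_1^*\xi\cup \mathrm{cl}(\alpha)\bigr),
$$
where $e=\dim S'-m$. We need the following properties of this construction.
\begin{enumerate}
\item[(C1)] It is additive in $\alpha$. It is compatible with enlarging $T$, with the maps that enlarge the supports $A$ and $A'$, and with restriction to open subsets of $S'$.
\item[(C2)] Let $T'\subset S'\times S''$ be admissible for $(A',A'')$, and let $\beta$ be a cycle class on $T'$. The refined composition $\beta\circ\alpha$ is a cycle class on
$$\pr_{13}\bigl((T\times S'')\cap(S\times T')\bigr),$$
and $(\beta\circ\alpha)_*=\beta_*\alpha_*$. The graph of a proper morphism acts as the push-forward, and the transposed graph of a morphism acts as the pull-back.
\item[(C3)] Let $S$ and $S'$ be projective of dimension $n$, and let $\alpha\in\CH_n(S\times S')$. Then the action of the transpose $\alpha^t$ on $H^{n-i}(S',\Omega^{n-j}_{S'})$ is, up to sign, Serre dual to the action of $\alpha$ on $H^i(S,\Omega^j_S)$.
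\end{enumerate}

\begin{lem}\label{lem-depth}
Let $A\subset S$ be closed of codimension at least $c$.
\begin{enumerate}
\item[(i)] We have $\sH^i_A(S)=0$ for $i<c$.
\item[(ii)] If $A$ is smooth of pure codimension $c$, the push-forward $\sH^0(A)\to\sH^c_A(S)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $S$ is Cohen--Macaulay and $\Omega^j_S$ is locally free. For (ii), choose local equations $x_1,\dots,x_c$ of $A$, and lift a form $\omega$ on $A$ locally to a form $\tilde\omega$ on $S$. Up to sign, the push-forward of $\omega$ is the generalized fraction
$$
\begin{bmatrix}\tilde\omega\wedge dx_1\wedge\dots\wedge dx_c\\ x_1,\dots,x_c\end{bmatrix};
$$
see \cite[\S2.2]{CR11}. This fraction vanishes only if its numerator lies in $(x_1,\dots,x_c)\,\Omega^\bullet_S$. That happens only if $\omega=0$.
\end{proof}

\section{Geometry of birational maps}\label{sec-geom}

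Throughout this section, $X$ and $X'$ are smooth projective $n$-folds and $c\ge1$ is an integer. Put $P=X\sqcup X'$, and write
$$F(Y)=\bigoplus_{i\le c}\sH^i(Y)\qquad\text{for }Y=X,\ X',\ P.$$
Let $\cA\subset\End_k F(P)$ be the $k$-linear span of the maps $\alpha_*$ with $\alpha\in\CH_n(P\times P)$. By (C2) it is a finite-dimensional $k$-algebra. The diagonals of $X$ and $X'$ give idempotents $e,e'\in\cA$, and we put
$$\cM(X)=e\cA,\qquad \cM(X')=e'\cA.$$
These are projective right $\cA$-modules. The module $\cM(X)$ is the span of the maps $F(P)\to F(X)$ defined by $n$-cycles on $P\times X$.

Every module below is a space of linear maps with source $F(P)$, on which $\cA$ acts by precomposition. Composing on the other side with a linear map therefore respects the module structures.

\subsection{Contributions of the exceptional locus}

Let $K$ be a finitely generated field over $k$, and let $S$ be a smooth quasi-projective variety with function field $K$. A cycle $\alpha$ of dimension $c+\dim S$ on $P\times S$ lowers the cohomological degree by $c$. It thus defines a map
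$$\alpha_*:F(P)\longrightarrow\sH^0(S)\subset\Omega^\bullet_K.$$

\begin{defn}
We denote by $\cM(K)\subset\Hom_k(F(P),\Omega^\bullet_K)$ the $k$-linear span of these maps.
\end{defn}

By (C2), $\cM(K)$ is a right $\cA$-module. It does not depend on $S$. Indeed, two choices of $S$ have a common dense open subset, every cycle over such a subset extends by taking its closure, and (C1) applies.

\begin{lem}\label{lem-field}
The module $\cM(K)$ is finite-dimensional over $k$. If $L$ is a purely transcendental extension of $K$ of finite transcendence degree, then $\cM(L)\cong\cM(K)$.
\end{lem}

\begin{proof}
Let $\bar S$ be a normal projective model of $K$, and take for $S$ its smooth locus. The complement of $S$ has codimension at least two, so the direct image of $\Omega^j_S$ on $\bar S$ is coherent. Hence $\sH^0(S)$ is finite-dimensional, and so is $\cM(K)\subset\Hom_k(F(P),\sH^0(S))$.

For the second assertion we may assume that $L$ is the function field of $S\times\PP^1$. Let $q:S\times\PP^1\to S$ be the projection and $s$ a constant section. The maps $q^*$ and $s^*$ are mutually inverse isomorphisms between $\sH^0(S)$ and $\sH^0(S\times\PP^1)$. By (C2) they carry $\cM(K)$ into $\cM(L)$ and $\cM(L)$ into $\cM(K)$.
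\end{proof}

Now let $Z\subset X$ be a closed subset of codimension at least $c$. We write $Z^{(c)}$ for the finite set of points of $Z$ that have codimension exactly $c$ in $X$. The subset $P\times Z$ of $P\times X$ is admissible for $(P,Z)$. By Lemma \ref{lem-depth}(i), each $\alpha\in\CH_n(P\times Z)$ therefore gives a map
$$\alpha_*:F(P)\longrightarrow\bigoplus_{i\le c}\sH^i_Z(X)=\sH^c_Z(X).$$
Let $\cM_Z(X)$ be the $k$-linear span of these maps. It is a right $\cA$-module by (C2).

\begin{prop}\label{prop-local}
There is an isomorphism of right $\cA$-modules
$$\cM_Z(X)\cong\bigoplus_{z\in Z^{(c)}}\cM(\kappa(z)).$$
\end{prop}

\begin{proof}
Choose a closed subset $B\subset Z$, of codimension greater than $c$ in $X$, such that $S=Z\setminus B$ is smooth of pure codimension $c$. Its connected components $S_z$ are indexed by $z\in Z^{(c)}$. Consider the restriction and the push-forward
$$
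\sH^c_Z(X)\xrightarrow{\ \rho\ }\sH^c_S(X\setminus B)\xleftarrow{\ \gamma\ }\sH^0(S)=\bigoplus_z\sH^0(S_z).
$$
The map $\rho$ is injective because $\sH^c_B(X)=0$. The map $\gamma$ is injective by Lemma \ref{lem-depth}(ii).

Let $\alpha$ be an $n$-cycle on $P\times Z$, and let $\alpha_z$ be its restriction to $P\times S_z$. Note that $n=c+\dim S_z$. By (C1), and by (C2) applied to the graph of the closed immersion $S\to X\setminus B$, we have
$$\rho\circ\alpha_*=\gamma\circ\bigl((\alpha_z)_*\bigr)_z.$$
Every family $(\alpha_z)_z$ of $n$-cycles arises in this way, by taking closures. Hence
$$\rho\circ\cM_Z(X)=\gamma\circ\bigoplus_z\cM(\kappa(z)),$$
and the assertion follows from the injectivity of $\rho$ and $\gamma$.
\end{proof}

\subsection{The comparison formula}

\begin{thm}\label{thm-comp}
Let $Z\subset X$ and $Z'\subset X'$ be closed subsets of codimension at least $c$, and suppose that $X\setminus Z\cong X'\setminus Z'$. Then there is an isomorphism of right $\cA$-modules
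$$
\cM(X)\oplus\bigoplus_{z'\in Z'^{(c)}}\cM(\kappa(z'))\ \cong\ \cM(X')\oplus\bigoplus_{z\in Z^{(c)}}\cM(\kappa(z)).
$$
\end{thm}

\begin{proof}
Put $U=X\setminus Z$ and $U'=X'\setminus Z'$. Let $\Gamma\subset X\times X'$ be the closure of the graph of $U\cong U'$. The graph is closed in $U\times X'$ and in $X\times U'$, so the rest of $\Gamma$ lies in $Z\times Z'$. Thus $\Gamma$ is admissible both for $(X,X')$ and for $(Z,Z')$. The same holds for $\Gamma^t$ with the two sides exchanged.

Forgetting supports gives two complexes of right $\cA$-modules, each with two terms:
$$
\mathcal C=\bigl[\cM_Z(X)\xrightarrow{\ G\ }\cM(X)\bigr],\qquad
\mathcal C'=\bigl[\cM_{Z'}(X')\xrightarrow{\ G'\ }\cM(X')\bigr].
$$
By (C2), composition with $\Gamma$ takes cycle classes on $P\times Z$ to cycle classes on $P\times Z'$. Together with (C1), this shows that $\Gamma_*$ is a morphism of complexes $\mathcal C\to\mathcal C'$. Likewise $\Gamma^t_*$ is a morphism $\mathcal C'\to\mathcal C$. We claim that these two morphisms are inverse to each other up to homotopy.

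The refined composition $\Gamma^t\circ\Gamma$ is a class on $\Delta_X\cup(Z\times Z)$. Its restriction to $X\times U$ is the diagonal of $U$. By the localization sequence for Chow groups, as in \cite[\S3.2]{CR11},
\begin{equation}\label{eq-eps}
\Gamma^t\circ\Gamma=\Delta_X+\varepsilon\quad\text{in }\CH_n\bigl(\Delta_X\cup(Z\times Z)\bigr),\qquad\text{with }\varepsilon\in\CH_n(Z\times Z).
\end{equation}
The set $Z\times Z$ is admissible for $(X,Z)$, and composition with $\varepsilon$ takes cycle classes on $P\times X$ to cycle classes on $P\times Z$. So $\varepsilon$ defines a module homomorphism
$$h:\cM(X)\longrightarrow\cM_Z(X).$$
The set $\Delta_X\cup(Z\times Z)$ is admissible for $(X,X)$ and for $(Z,Z)$. Applying (C1) and (C2) to \eqref{eq-eps} in these two cases, we obtain
$$
\Gamma^t_*\Gamma_*=1+Gh\ \text{ on }\cM(X),\qquad \Gamma^t_*\Gamma_*=1+hG\ \text{ on }\cM_Z(X).
$$
Thus $\Gamma^t_*\Gamma_*$ is homotopic to the identity. By symmetry so is $\Gamma_*\Gamma^t_*$, and the claim follows.

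The cone of $\Gamma_*:\mathcal C\to\mathcal C'$ is consequently an exact sequence
$$
0\longrightarrow\cM_Z(X)\longrightarrow\cM(X)\oplus\cM_{Z'}(X')\longrightarrow\cM(X')\longrightarrow0.
$$
It splits because $\cM(X')$ is projective. Now apply Proposition \ref{prop-local} to $Z$ and to $Z'$.
\end{proof}

\section{Invariance under $K$-equivalence}\label{sec-inv}

Let $\varphi:X\dashrightarrow X'$ be a birational map of smooth projective $n$-folds. Identify their function fields, and let $K_X$ and $K_{X'}$ be the divisors of one and the same nonzero rational $n$-form.

\begin{defn}\label{def-K}
The map $\varphi$ is a \emph{$K$-equivalence} if there are a normal projective variety $Y$ and birational morphisms $f:Y\to X$ and $g:Y\to X'$ with $g=\varphi\circ f$ and $f^*K_X=g^*K_{X'}$.
\end{defn}

Let $v$ be a divisorial valuation of the function field, that is, the order of vanishing along a prime divisor on a normal model. Its \emph{log discrepancy} $A_X(v)$ is one plus the order of vanishing, along that divisor, of a generator of $\omega_X$ at the centre of $v$. For a $K$-equivalence we have $A_X(v)=A_{X'}(v)$ for all $v$.

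For a point $x\in X$ of codimension $d\ge1$, let $\ord_x$ be the $\mathfrak m_x$-adic valuation. It is divisorial with $A_X(\ord_x)=d$, and its residue field is a purely transcendental extension of $\kappa(x)$. The next lemma is standard. We include the proof to show that it holds in every characteristic.

\begin{lem}\label{lem-match}
Let $\varphi$ be a $K$-equivalence which restricts to an isomorphism $X\setminus Z\cong X'\setminus Z'$, where $Z$ and $Z'$ are closed of codimension at least $c\ge1$. Then there is a bijection $z\mapsto z'$ from $Z^{(c)}$ to $Z'^{(c)}$ such that $\ord_z=\ord_{z'}$. Moreover, $Z$ and $Z'$ can always be chosen of codimension at least two.
\end{lem}

\begin{proof}
We first show the following: if the centre $x$ of $v$ on a smooth variety $X$ has codimension $d$, then $A_X(v)\ge d$, with equality only for $v=\ord_x$.

Regular forms pull back to regular forms, so $A_X(v)\ge1$. If $d=1$, then $v=\ord_x$. Suppose that $d\ge2$. Shrink $X$ around $x$ until the closure of $x$ is smooth, and let $X_1$ be the blow-up along this closure, with exceptional divisor $E$. Then
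$$A_X(v)=A_{X_1}(v)+(d-1)\,v(E)\ge d.$$
If equality holds, then $A_{X_1}(v)=1$. By the inequality just proved, the centre of $v$ on $X_1$ has codimension one. It is then the generic point of $E$, and $v=\ord_x$.

Now let $z\in Z^{(c)}$ and $v=\ord_z$. The centre $z'$ of $v$ on $X'$ lies in $Z'$, so it has codimension at least $c$. On the other hand $A_{X'}(v)=A_X(v)=c$. Therefore $z'\in Z'^{(c)}$ and $v=\ord_{z'}$. The same argument for $\varphi^{-1}$ gives the inverse bijection.

Finally, take $X\setminus Z$ to be the largest open subset on which $\varphi$ is an open immersion, and apply the above with $c=1$. A point $z\in Z^{(1)}$ would satisfy $\cO_{X,z}=\cO_{X',z'}$. Then $\varphi$ would be an open immersion near $z$, which is absurd. So $Z^{(1)}$ and $Z'^{(1)}$ are empty.
\end{proof}

For the rest of this section, $\varphi$, $Z$, $Z'$ and $c$ are as in Lemma \ref{lem-match}.

\begin{thm}\label{thm-rows}
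There is a $k$-linear combination of $n$-cycles on $X\times X'$ which induces isomorphisms
$$H^i(X,\Omega^j_X)\xrightarrow{\ \sim\ }H^i(X',\Omega^j_{X'})$$
for all $j$ and for all $i$ with $i\le c$ or $i\ge n-c$.
\end{thm}

\begin{proof}
Let $z$ and $z'$ correspond under Lemma \ref{lem-match}. The residue field of $\ord_z=\ord_{z'}$ is purely transcendental over both $\kappa(z)$ and $\kappa(z')$. Lemma \ref{lem-field} gives $\cM(\kappa(z))\cong\cM(\kappa(z'))$. So the two correction terms in Theorem \ref{thm-comp} are isomorphic.

All the modules in that theorem are finite-dimensional. By the Krull--Schmidt theorem, $e\cA\cong e'\cA$. This means that there are elements $\Phi_0\in e'\cA e$ and $\Psi_0\in e\cA e'$ with
$$\Psi_0\Phi_0=e,\qquad \Phi_0\Psi_0=e'.$$
Represent $\Phi_0$ by a $k$-linear combination of $n$-cycles on $X\times X'$, and $\Psi_0$ by one on $X'\times X$. Both preserve the bidegree, and both are bijective on $\sH^i$ for $i\le c$.

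By (C3), the transpose $\Psi_0^t$ maps $\sH^i(X)$ bijectively onto $\sH^i(X')$ for $i\ge n-c$. Bijectivity is an open condition, so a general linear combination of $\Phi_0$ and $\Psi_0^t$ has the required property.
\end{proof}

To pass to crystalline cohomology we need correspondences with integer coefficients. We obtain them at the cost of taking several copies of each variety. Write $dX$ for the disjoint union of $d$ copies of $X$.

\begin{lem}\label{lem-integral}
For every sufficiently large $d$, there is an $n$-cycle $\Phi$ on $dX\times dX'$ such that
$$\Phi_*:\sH^i(dX)\longrightarrow\sH^i(dX')$$
is bijective whenever $i\le c$ or $i\ge n-c$.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_s$ be the cycles that occur in Theorem \ref{thm-rows}. Choose bases of the sum of the spaces $\sH^i(X)$, and of the sum of the spaces $\sH^i(X')$, over the stated range of $i$. Then
$$D(\lambda_1,\dots,\lambda_s)=\det\Bigl(\sum_t\lambda_t\,\alpha_{t*}\Bigr)$$
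is a nonzero polynomial over $k$. Let $\delta$ be its degree, and take $d$ so large that $q=p^d>d\delta$.

The polynomial $D$ has at most $\delta q^{s-1}$ zeros in $\FF_q^s$, and Frobenius permutes $\FF_q^s$. Hence there is a point $\lambda\in\FF_q^s$ with
$$D\bigl(\lambda_1^{p^a},\dots,\lambda_s^{p^a}\bigr)\ne0\qquad\text{for }0\le a<d.$$
Fix an $\FF_p$-basis of $\FF_q$. Let $M_t$ be an integer $d\times d$ matrix which lifts the matrix of multiplication by $\lambda_t$, and put $\Phi=\sum_tM_t\otimes\alpha_t$. Over $k$ the matrices $M_t$ are simultaneously diagonalizable, with joint eigenvalues $(\lambda_t^{p^a})_t$. So the determinant of $\Phi_*$ is the product of the $d$ nonzero values above.
\end{proof}

\begin{thm}\label{thm-all}
If $n\le2c+2$, then the statements \eqref{eq-main} hold.
\end{thm}

\begin{proof}
Put $r=c+1$. Every integer $i\ne r$ satisfies $i\le c$ or $i\ge n-c$. Apply Lemma \ref{lem-integral} to $\varphi$ and to $\varphi^{-1}$, with the same $d$, and put $V=dX$ and $V'=dX'$. We obtain $n$-cycles $\Phi$ on $V\times V'$ and $\Psi$ on $V'\times V$ that act bijectively on $\sH^i$ for all $i\ne r$. It is enough to prove \eqref{eq-main} for $V$ and $V'$.

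Let $M$ be a Hodge, de Rham or crystalline cohomology group of $V$, and let $M'$ be the corresponding group of $V'$. Take the Fitting decompositions
$$M=M^\times\oplus M^\circ,\qquad M'=M'^\times\oplus M'^\circ$$
with respect to $u=\Psi_*\Phi_*$ and $u'=\Phi_*\Psi_*$; see Appendix \ref{appB}. The maps $\Phi_*$ and $\Psi_*$ intertwine $u$ and $u'$, so they respect the decompositions. Since $u$ and $u'$ are bijective on the first summands,
\begin{equation}\label{eq-times}
\Phi_*:M^\times\xrightarrow{\ \sim\ }M'^\times.
\end{equation}

It remains to compare the second summands. We have $\sH^i(V)^\circ=0$ for $i\ne r$. By Proposition \ref{prop-onerow}, the module $H^m_{\crys}(V/W)^\circ$ is free, say of rank $\rho_m$, and
$$\dim_kH^m_{\dR}(V)^\circ=\dim_kH^r(V,\Omega_V^{m-r})^\circ=\rho_m.$$
The same holds for $V'$, with ranks $\rho'_m$. By Proposition \ref{prop-betti}, the modules $H^m_{\crys}(V/W)$ and $H^m_{\crys}(V'/W)$ have the same rank. In view of \eqref{eq-times} this gives $\rho_m=\rho'_m$. Thus $M^\circ\cong M'^\circ$ in every case, and $M\cong M'$.
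\end{proof}

\begin{cor}\label{cor-six}
The statements \eqref{eq-main} hold for $K$-equivalent smooth projective varieties of dimension at most six.
\end{cor}

\begin{proof}
By Lemma \ref{lem-match} we may take $c=2$ in Theorem \ref{thm-all}.
\end{proof}

\begin{rem}
The proof uses that the contribution of $Z$ in degree $c$ consists of differential forms. Such forms are determined at the generic points of $Z$, and they are bounded by any normal model. In degree $c+1$ the contribution involves $H^1$ of the singular variety $Z$, and neither property is available. This is why we leave Problem \ref{prob1} open when $n\ge2c+3$, the first case being $n=7$ and $c=2$.
\end{rem}

\section{Examples}\label{sec-ex}

\begin{ex}[Minimal models]
Let $X$ and $X'$ be birational smooth projective varieties with nef canonical bundles. Let $Y$ be the normalization of the graph, with projections $f$ and $g$, and put $D=f^*K_X-g^*K_{X'}$. Write
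$$K_Y=f^*K_X+E=g^*K_{X'}+E',$$
where $E$ is effective and $f$-exceptional, and $E'$ is effective and $g$-exceptional. Then $D=E'-E$ is $g$-nef and $g_*(-D)=g_*E$ is effective. The negativity lemma \cite[Lemma 3.39]{KM98}, whose proof works in every characteristic, gives $D\le0$. By symmetry $D=0$.

So Theorem \ref{thm1} applies to birational smooth minimal models of dimension at most six. In particular it applies to birational Calabi--Yau fivefolds and sixfolds.
\end{ex}

\begin{ex}[Small exceptional loci]
The condition $n\le 2c+2$ says that $Z$ and $Z'$ have dimension at most $n/2+1$. Thus \eqref{eq-main} holds in every dimension for a $K$-equivalence whose exceptional loci satisfy this bound, however singular they are.
\end{ex}

\begin{ex}[Flips]
In Theorem \ref{thm2}(i), the hypothesis of $K$-equivalence cannot be dropped in degree $i=c$. Let $a>b\ge1$. The projective cone over the Segre variety $\PP^a\times\PP^b$ has two small resolutions: a $\PP^{b+1}$-bundle $Y$ over $\PP^a$, and a $\PP^{a+1}$-bundle $Y'$ over $\PP^b$. Their exceptional loci have codimensions $b+1$ and $a+1$.

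Let $S$ be a smooth projective variety, and put $X=Y\times S$, $X'=Y'\times S$ and $c=b+1$. The projective bundle formula gives
$$h^{j,c}(X)-h^{j,c}(X')=h^{j-c,0}(S).$$
Here $Z^{(c)}$ is a single point, with residue field stably equivalent to $k(S)$, while $Z'^{(c)}$ is empty.

Now take for $S$ a classical Enriques surface in characteristic two. It has $h^{1,0}(S)=1$ and no odd Betti numbers \cite[II.7.3]{Ill79}. Then $h^{c+1,c}(X)\ne h^{c+1,c}(X')$, although all odd Betti numbers of $X$ and $X'$ vanish. So the contributions cancelled in Theorem \ref{thm-rows} can be invisible to rational cohomology.
\end{ex}

\appendix

\section{Betti numbers}\label{appA}

The following result is well known. The proof is the argument of \cite{Bat99,Wan98}, carried out over a local field of characteristic $p$.

\begin{prop}\label{prop-betti}
If $X$ and $X'$ are $K$-equivalent, then $H^m_{\crys}(X/W)$ and $H^m_{\crys}(X'/W)$ have the same rank for every $m$.
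\end{prop}

\begin{proof}
By \cite{KM74} these ranks are the $\ell$-adic Betti numbers. Let $f$ and $g$ be as in Definition \ref{def-K}, and let $U$ be a common dense open subset of $X$ and $X'$ over which both are isomorphisms. There is an isomorphism $\theta:f^*\omega_X\cong g^*\omega_{X'}$ which restricts to the identity of $\omega_U$.

Spread out these data over a finitely generated $\FF_p$-algebra, and specialize to a general closed point. The $\ell$-adic Betti numbers do not change. So we may assume that everything is defined over a finite field. We no longer need $Y$ to be normal.

Let $\FF_q$ be a finite extension of this field. Put $R=\FF_q[[t]]$ and $L=\FF_q((t))$. Local generators of $\omega_X$ define Weil's measure on $X(R)=X(L)$, whose total mass is $q^{-n}\#X(\FF_q)$; see \cite[\S2.2]{Wei82}. The same holds for $X'$. The complement of $U(L)$ has measure zero on both sides.

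Each point of $U(L)$ extends to an $R$-point of the proper scheme $Y$. Pulling back $\theta$ along it shows that generators of $\omega_X$ and $\omega_{X'}$ differ at this point by a unit of $R$. The two measures therefore agree on $U(L)$, and $\#X(\FF_q)=\#X'(\FF_q)$. This holds for every $q$, so the Weil conjectures \cite{Del74} give the equality of Betti numbers.
\end{proof}

\section{The Nygaard filtration}\label{appB}

Let $V$ be a smooth projective $k$-scheme of pure dimension $n$. For $j\in\ZZ$, let $N^j$ be the derived global sections of the $j$-th step of the Nygaard filtration on the de Rham--Witt complex of $V$. These are perfect complexes of $W$-modules. The inclusion and multiplication by $p$ give maps
$$\iota:N^{j+1}\to N^j,\qquad\pi:N^j\to N^{j+1},\qquad\text{with }\iota\pi=\pi\iota=p.$$
Let $Q^j$ be the cone of $\iota:N^{j+1}\to N^j$. We use the following facts from \cite{Nyg81} and \cite[\S8.1]{BMS19}.
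\begin{enumerate}
\item[(N1)] For $j\le0$ we have $N^j=R\Gamma_{\crys}(V/W)$, and $Q^j=0$ for $j<0$. For $j\ge n$, the divided Frobenius is a semilinear isomorphism from $N^j$ to $R\Gamma_{\crys}(V/W)$.
\item[(N2)] There are exact triangles $Q^{j-1}\to Q^j\to R\Gamma(V,\Omega^j_V)[-j]$. They come from the conjugate filtration.
\item[(N3)] There are exact triangles $N^{j-1}\xrightarrow{\pi}N^j\to R\Gamma(V,\Omega_V^{\ge j})$.
\end{enumerate}

We also need the functoriality of this structure. It follows from the existence of cycle classes in logarithmic Hodge--Witt cohomology \cite{Gro85}, together with duality and the K\"unneth formula for the de Rham--Witt complex \cite{Eke84,Eke85}. See \cite{Tan24} for a treatment in terms of $F$-gauges.
\begin{enumerate}
\item[(N4)] Let $V'$ be another such scheme. An $n$-cycle $\alpha$ on $V\times V'$ induces $W$-linear maps from the cohomology groups of all the complexes above to those for $V'$. These maps commute with the divided Frobenius, and with the long exact sequences coming from the definition of $Q^j$, from (N2), from (N3) and from the Hodge filtration. On Hodge cohomology they agree up to sign with the maps $\alpha_*$ of Section \ref{sec-hodge}.
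\end{enumerate}

Let $M$ be a finitely generated $W$-module with a $W$-linear endomorphism $u$. Fitting's lemma, applied to the quotients $M/p^sM$, gives a unique decomposition
$$M=M^\times\oplus M^\circ$$
such that $u$ is bijective on $M^\times$ and topologically nilpotent on $M^\circ$. Linear or semilinear maps that commute with $u$ respect this decomposition. In particular $M\mapsto M^\circ$ is exact.

\begin{prop}\label{prop-onerow}
Let $u$ be a composition of maps as in \textup{(N4)}, beginning and ending at $V$. Suppose that there is an integer $r$ such that $\sH^i(V)^\circ=0$ for all $i\ne r$. Then, for every $m$, the module $H^m_{\crys}(V/W)^\circ$ is free and
$$
\operatorname{rank}H^m_{\crys}(V/W)^\circ=\dim_kH^m_{\dR}(V)^\circ=\dim_kH^r(V,\Omega^{m-r}_V)^\circ.
$$
\end{prop}

\begin{proof}
The summand $\circ$ of the cohomology of $R\Gamma(V,\Omega^j_V)[-j]$ is concentrated in degree $r+j$. Induction on $j$ in (N2) gives
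\begin{equation}\label{eq-Q}
H^m(Q^j)^\circ\cong
\begin{cases}
H^r(V,\Omega_V^{m-r})^\circ,& m-r\le j,\\
0,& m-r>j.
\end{cases}
\end{equation}
In the same way, the Hodge filtration gives
\begin{equation}\label{eq-F}
\mathbb H^m(V,\Omega_V^{\ge j})^\circ=0\qquad\text{for }m-r<j.
\end{equation}

Fix $m$, and put $a=m-r$ and $A_j=H^m(N^j)^\circ$. Let $t_j$ be the length of the torsion submodule of $A_j$, and let $t$ be that of $H^m_{\crys}(V/W)^\circ$. By (N1), $t_j=t$ for $j\le0$ and for $j\ge n$.

By \eqref{eq-Q}, the map $\iota:A_{j+1}\to A_j$ is surjective for $j<a$. Its kernel is killed by $p$, so it is also surjective on torsion submodules. Hence
$$t\le t_{a-1}\le t_a.$$
By (N3) and by \eqref{eq-F} in degree $m-1$, the map $\pi:A_{j-1}\to A_j$ is injective for $j\ge a$. Hence $t_a\le t$.

The three lengths are therefore equal, and $\iota:A_a\to A_{a-1}$ is bijective on torsion submodules. Since $\pi:A_{a-1}\to A_a$ is injective, multiplication by $p=\iota\pi$ is injective on the torsion submodule of $A_{a-1}$. That submodule must be zero. So $t=0$, and $H^m_{\crys}(V/W)^\circ$ is free for every $m$.

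By (N3) with $j=0$, the de Rham complex is the cone of $p$ on $R\Gamma_{\crys}(V/W)$. Freeness gives the first equality. By (N3) with $j=n+1$, the map $\pi:N^n\to N^{n+1}$ is an isomorphism. So $Q^n$ is the cone of $p$ on $N^n$. By (N1) and freeness, the dimension of $H^m(Q^n)^\circ$ is the rank of $H^m_{\crys}(V/W)^\circ$. The second equality now follows from \eqref{eq-Q} with $j=n$.
\end{proof}

\end{document}
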